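\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Dsym}{\mathcal{D}^p_{\mathrm{sym}}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solitons with negative average dispersion]{Dispersion managed solitons with negative average dispersion}
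\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the averaged dispersion managed Schr\"odinger equation with the Kerr nonlinearity has exponentially localized solitons for every negative average dispersion, for a dense set of dispersion maps. Among the maps whose second half period is the negative of the first, such solitons exist on an open dense set, and a generic map has infinitely many. The open set contains maps with values $\pm1$ that are arbitrarily close to the standard two--step map.
\end{abstract}

\maketitle

\section{Introduction}

Light pulses in a fiber with strong periodic dispersion management are modeled by
\begin{equation}\label{eq:NLS}
i\partial_t u+\Bigl(\dav+\frac1\veps d_0\Bigl(\frac t\veps\Bigr)\Bigr)\partial_x^2u+|u|^2u=0,\qquad x,t\in\R .
\end{equation}
The number $\dav$ is the average dispersion, $\veps>0$ is small, and the \emph{dispersion map} $d_0$ is real, $2$-periodic and of mean zero. For $1\le p<\infty$, we write $\calD^p$ for the space of such maps with the norm of $L^p(0,2)$, and $\Dsym$ for the closed subspace on which $d_0(t+1)=-d_0(t)$. The standard example is the \emph{two--step map}, equal to $1$ on $[0,1)$ and to $-1$ on $[1,2)$. It belongs to $\Dsym$.

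Put $T_r=e^{ir\partial_x^2}$ and $D(t)=\int_0^td_0$. As $\veps\to0$, the function $v=T_{D(t/\veps)}^{-1}u$ is governed by the equation of Gabitov and Turitsyn \cite{GT},
\[
i\partial_tv+\dav\partial_x^2v+\la Q\ra(v)=0,\qquad
\la Q\ra(f)=\frac12\int_0^2T_{D(t)}^{-1}\bigl(|T_{D(t)}f|^2T_{D(t)}f\bigr)dt .
\]
For the two--step map this limit was justified in \cite{ZGJT}, and in $H^1(\R)$ for general powers by Choi and Lee \cite{CL}. Standing waves $v=e^{i\omega t}f$ with $\omega\in\R$ correspond to solutions of
\begin{equation}\label{eq:stat}
-\omega f+\dav f''+\la Q\ra(f)=0 .
\end{equation}
By a \emph{soliton} we mean a nonzero solution of \eqref{eq:stat} such that $e^{a|x|}f$ and $e^{a|\xi|}\widehat f$ belong to $L^2(\R)$ for some $a>0$.

For $\dav\ge0$, solitons are obtained by minimizing the energy at fixed mass. This was done in \cite{ZGJT} for $\dav>0$, in \cite{Kunze} for $\dav=0$, and in \cite{HL,CHL} for general maps and nonlinearities. Exponential decay was proved in \cite{EHL,GH}.

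For $\dav<0$, long--lived pulses were observed numerically in 1997 \cite{NDFK}, and it has been an open problem whether \eqref{eq:stat} has any localized solution. The energy is not bounded below at fixed mass. More seriously, pairing \eqref{eq:stat} with $f$ shows that $\omega>0$, so the symbol $\omega+\dav\xi^2$ vanishes at two real frequencies. A solution is localized only if the Fourier transform of $\la Q\ra(f)$ vanishes at both of them. It is thus an embedded soliton in the sense of \cite{YMK}. Lushnikov \cite{Lushnikov} excluded solitons when $|\dav|$ exceeds a threshold depending on the amplitude, and Pelinovsky \cite{Pelinovsky} studied their instabilities using the Gaussian approximation. As far as we know, existence for $\dav<0$ has not been proved for any dispersion map.

We prove existence by running the averaging procedure backwards. Much as in \cite{CL}, a fast oscillation of mean zero acts only through its primitive, which is small, at the price of two derivatives of the pulse. In the stationary problem the term $\dav f''$ returns these two derivatives. Hence \eqref{eq:stat} is stable under changes of the map that are large but have a small primitive. We prescribe a convenient averaged nonlinearity first and build the fiber afterwards. The nonlinearity we prescribe comes from the identity
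\begin{equation}\label{eq:identity}
G''+\frac{11}2G=\frac{2\sqrt2}{\pi}\int_\R\frac{1+36r^2}{(1+4r^2)^{3/2}}\,T_r^{-1}\bigl(|T_rG|^2T_rG\bigr)dr,\qquad G(x)=e^{-x^2/2}.
\end{equation}
The weight in \eqref{eq:identity} has infinite mass, so it is not produced by any map. However, the linearization at $G$ is tridiagonal in the Hermite basis, and this lets us show that the solution persists under perturbation.

Let $\calS$ be the set of dispersion maps for which \eqref{eq:stat} has, for every $\dav<0$, a soliton with some $\omega>0$. Our result is the following.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$.
\begin{enumerate}[\rm(i)]
\item The piecewise constant maps in $\calS$ are dense in $\calD^p$.
\item $\calS$ contains an open dense subset $\calO$ of $\Dsym$. For every $d_0$ in a dense $G_\delta$ subset of $\Dsym$ and every $\dav<0$, there is a sequence of solitons with $\omega\to\infty$.
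\item For every $0<\delta<1$, the set $\calO$ contains a piecewise constant map with values $\pm1$ that agrees with the two--step map outside two intervals of length $\delta$ in each period.
\end{enumerate}
\end{theorem}

Each of these solitons gives a breathing pulse of the original equation.

\begin{corollary}\label{cor:NLS}
Let $f$ be a soliton given by Theorem \ref{thm:main}. There is $c>0$ such that, for all small $\veps>0$, the solution $u_\veps$ of \eqref{eq:NLS} with $u_\veps(0)=f$ exists for $|t|\le c\log(1/\veps)$ and satisfies there
\[
\|u_\veps(t)-e^{i\omega t}T_{D(t/\veps)}f\|_{H^1}\le\veps^{1/2}.
\]
\end{corollary}

\begin{remark}\label{rem:main}
\begin{enumerate}[\rm(i)]
\item We do not decide whether the two--step map itself belongs to $\calS$, and we make no claim about stability. Density is proved by inserting a short section into a given fiber, and the resulting soliton is a narrow pulse adapted to that section.
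\item The set $\calO$ also contains explicit maps that are smooth and positive on $(0,1)$, so that they change sign only twice per period. See the end of the proof of Theorem \ref{thm:main}.
\item Not every map belongs to $\calS$. For $d_0=0$, equation \eqref{eq:stat} is the stationary defocusing cubic Schr\"odinger equation, which has no nonzero solution in $H^1(\R)$.
\item We use the lens transform to turn an integral over the free flow into an average over the flow of the harmonic oscillator. This is taken from work on the continuous resonant equation, for which Gaussians are stationary; see \cite{FGH,GHT}. Hermite expansions were used to approximate dispersion managed solitons in \cite{LK}. The reduction to the values $\pm1$ is the classical chattering construction of control theory.
\end{enumerate}
\end{remark}

Section \ref{sec:prelim} sets up the function spaces and contains the estimates for the nonlinearity. In Section \ref{sec:existence}, we prove \eqref{eq:identity} and the persistence of the Gaussian, and then Theorem \ref{thm:main} and its corollary.

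\section{Preliminary Results}\label{sec:prelim}

We first fix the notation. The inner product of $L^2(\R)$ is $\la f,g\ra=\int f\bar g$, the Fourier transform is unitary, and $A\lesssim B$ means $A\le CB$ for a constant $C$. Let
\[
H=-\partial_x^2+x^2,\qquad R_\theta=e^{i\theta(H-1)/4},\qquad \|f\|_\Sigma^2=\|f'\|_{L^2}^2+\|xf\|_{L^2}^2 .
\]
The space $\Sigma$ is an algebra, it embeds in $L^2\cap L^\infty$, and $R_\theta$ acts on it isometrically.

Let $\calA$ be the Fr\'echet space of entire functions such that
\[
\sup_{|\im x|\le A}e^{A|x|}|f(x)|<\infty\qquad\text{for all }A>0.
\]
It is preserved by products, derivatives, real dilations, multiplication by $x$ or by $e^{icx^2}$ with $c\in\R$, the conjugation $f\mapsto\overline{f(\bar x)}$, and the Fourier transform. Hence $T_r$ and $R_\theta$ act on $\calA$, and $r\mapsto T_rf$ is smooth in $\calA$. For $z=(a,b)\in\R^2$ and $f\in\calA$, define $W_zf(x)=e^{ax}f(x-ib)$ and
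\[
\|f\|_X=\sup_{|z|\le1}\|W_zf\|_\Sigma,\qquad \|f\|_Y=\|f\|_X+\|f'\|_X+\|f''\|_X .
\]
We denote by $X$ and $Y$ the completions of the \emph{even} functions in $\calA$ under these norms. Since $W_z$ and $\partial_x$ have formal adjoints acting on $\calA$, both completions are subspaces of $L^2(\R)$. Both norms are invariant under conjugation.

Up to a constant of modulus one, $W_z$ equals $\exp(ax+bP)$, where $P=-i\partial_x$. Conjugation by $R_\theta$ or by the Fourier transform rotates the pair $(x,P)$. Therefore
\begin{equation}\label{eq:invariance}
\|R_\theta f\|_X=\|\widehat f\,\|_X=\|f\|_X .
\end{equation}
Since $T_r^{-1}xT_r=x+2rP$, we also have
\begin{equation}\label{eq:expdecay}
\|e^{a|x|}T_rf\|_{L^2}+\|e^{|\xi|}\widehat{T_rf}\|_{L^2}\lesssim\|f\|_X,\qquad a=(1+4r^2)^{-1/2}.
\end{equation}

We use the even Hermite functions $\ell_n=L_n^{(-1/2)}(x^2)G$, where $L_n^{(-1/2)}$ are the Laguerre polynomials. Their generating function is
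\begin{equation}\label{eq:gen}
\sum_{n\ge0}\zeta^n\ell_n(x)=(1-\zeta)^{-1/2}e^{-\zeta x^2/(1-\zeta)}G(x),\qquad|\zeta|<1 .
\end{equation}
In particular, $\ell_0=G$, $\ell_1=(\frac12-x^2)G$ and $\|\ell_n\|_{L^2}^2=\sqrt\pi\,b_n$, where $b_n=4^{-n}\binom{2n}{n}$ decreases to zero. The functions $e_n=\ell_n/\|\ell_n\|_{L^2}$ form an orthonormal basis of the even functions, with $He_n=(4n+1)e_n$ and $R_\theta e_n=e^{in\theta}e_n$. The Laguerre recurrence gives
\begin{equation}\label{eq:second}
-e_n''=a_ne_{n+1}+(2n+\tfrac12)e_n+a_{n-1}e_{n-1},\qquad a_n=\sqrt{(n+1)(n+\tfrac12)} .
\end{equation}

\begin{lemma}\label{lem:hermite}
For $f\in X$ and $n\ge0$, we have $|\la f,e_n\ra|\lesssim e^{-\sqrt{2n}}\|f\|_X$.
\end{lemma}

\begin{proof}
The function $\la f,e_n\ra e_n$ is the mean of $e^{-in\theta}R_\theta f$ over $\theta\in(-\pi,\pi)$. By \eqref{eq:invariance}, $|\la f,e_n\ra|\,\|e_n\|_X\le\|f\|_X$. The function $y\mapsto\cosh(2\sqrt y)$ is convex and $\int x^2e_n^2=2n+\frac12$, so Jensen's inequality gives
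\[
\|e_n\|_X^2\gtrsim\|e^xe_n\|_{L^2}^2=\int_\R\cosh(2x)e_n^2\,dx\ge\cosh\bigl(2\sqrt{2n}\bigr).\qedhere
\]
\end{proof}

We turn to the nonlinearity. Let $\calT$ be the Banach space of bounded real--trilinear maps $Y^3\to X$. For $\calQ\in\calT$, write $\calQ(f)=\calQ(f,f,f)$. Set
\[
Q_r(f_1,f_2,f_3)=T_r^{-1}\bigl(T_rf_1\,\overline{T_rf_2}\,T_rf_3\bigr).
\]
For $|t|<\pi/4$ and $r=\frac12\tan2t$, the lens transform reads
\[
e^{-itH}f(x)=(\cos2t)^{-1/2}e^{-irx^2}(T_rf)(x/\cos2t).
\]
With $\theta=4t$, it yields
\begin{equation}\label{eq:lens}
Q_r(f_1,f_2,f_3)=(1+4r^2)^{-1/2}R_\theta\bigl(R_{-\theta}f_1\,\overline{R_{-\theta}f_2}\,R_{-\theta}f_3\bigr),\qquad 2r=\tan\frac\theta2 .
\end{equation}

\begin{lemma}\label{lem:Q}
For $f_1,f_2,f_3\in\calA$ and $r\in\R$,
\begin{equation}\label{eq:decay}
\|Q_r(f_1,f_2,f_3)\|_X\lesssim(1+|r|)^{-1}\|f_1\|_X\|f_2\|_X\|f_3\|_X .
\end{equation}
Moreover, $Q_r$ extends to an element of $\calT$, and
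\begin{equation}\label{eq:lip}
\|Q_r-Q_{r'}\|_\calT\lesssim|r-r'| .
\end{equation}
\end{lemma}

\begin{proof}
We have $W_{(a,b)}(g_1\bar g_2g_3)=W_{(a,b)}g_1\cdot\overline{W_{(0,-b)}g_2}\cdot W_{(0,b)}g_3$. Since $\Sigma$ is an algebra, $\|g_1\bar g_2g_3\|_X\lesssim\prod_j\|g_j\|_X$. Now \eqref{eq:decay} follows from \eqref{eq:lens} and \eqref{eq:invariance}.

By the Leibniz rule, $\partial_rQ_r(f_1,f_2,f_3)$ is a linear combination, with constant coefficients, of the terms $Q_r(\partial_x^{j_1}f_1,\partial_x^{j_2}f_2,\partial_x^{j_3}f_3)$ with $j_1+j_2+j_3=2$. By \eqref{eq:decay}, its $X$ norm is at most $C\prod_j\|f_j\|_Y$. Integration in $r$ and density give \eqref{eq:lip}.
\end{proof}

If $\mu$ is a real measure with $\int(1+|r|)^{-1}d|\mu|<\infty$, then $Q_\mu=\int Q_r\,d\mu(r)$ converges in $\calT$. The number $\la Q_\mu(f),f\ra=\int\|T_rf\|_{L^4}^4d\mu$ is real. For a continuous $2$-periodic real function $E$, we write
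\[
Q[E]=\frac12\int_0^2Q_{E(t)}\,dt .
\]
This is of the form $Q_\mu$, with $\mu$ even if $E(t+1)=-E(t)$. We have $\la Q\ra=Q[D]$, and by \eqref{eq:lip},
\begin{equation}\label{eq:primitive}
\|Q[E]-Q[\widetilde E]\|_\calT\lesssim\|E-\widetilde E\|_{L^\infty}.
\end{equation}
This is the stationary counterpart of the averaging estimate in \cite[Lemma 3.2]{CL}: two maps with close primitives have close nonlinearities, up to two derivatives.

\begin{lemma}\label{lem:fredholm}
\begin{enumerate}[\rm(i)]
\item For $k>1$, the operator $\partial_x^2+k^2:Y\to X$ is injective, and its range is $\{g\in X:\widehat g(k)=0\}$.
\item For $\mu$ as above, the derivative $Q_\mu'(G):Y\to X$ of $f\mapsto Q_\mu(f)$ at $G$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Injectivity and the inclusion of the range in the stated closed hyperplane are seen by taking Fourier transforms. The even $g\in\calA$ with $\widehat g(\pm k)=0$ are dense in that hyperplane. For such $g$, the formula $\widehat h=\widehat g/(k^2-\xi^2)$ defines an even $h\in\calA$. By \eqref{eq:invariance}, it suffices to prove $\|\xi^j\widehat h\|_X\lesssim\|\widehat g\|_X$ for $j=0,1,2$.

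Outside the discs $|\xi\mp k|<\frac14$, the multiplier $\xi^j/(k^2-\xi^2)$ and its derivative are bounded. Inside these discs, Cauchy's formula bounds $\widehat h$ and $\widehat h'$ by a constant times
\[
\max_{|\xi\mp k|=1/2}|\widehat g(\xi)|\le\sup_{|b|\le1}\|W_{(0,b)}\widehat g\|_{L^\infty}\lesssim\|\widehat g\|_X .
\]
The estimate follows by splitting each line $\im\xi=-b$ accordingly.

(ii) The integral defining $Q_\mu$ converges in norm, so it is enough to consider one $Q_r$. For even $\eta\in\calA$, let
\[
g=Q_r'(G)\eta=2Q_r(\eta,G,G)+Q_r(G,\eta,G).
\]
We have $(x+2rP)Q_r(f_1,f_2,G)=Q_r(f_1,f_2,(x+2rP)G)$. Together with the Leibniz rule and \eqref{eq:decay}, this gives
\[
\|g\|_X+\|g'\|_X+\|xg\|_X\le C_r\|\eta\|_Y .
\]
Now use the identities
\[
\partial_aW_zg=xW_zg=W_z(xg)+ibW_zg,\qquad \partial_xW_zg=aW_zg+W_zg',\qquad\partial_bW_zg=-iW_zg' .
\]
For $\|\eta\|_Y\le1$, they show that the maps $z\mapsto W_zg$ are uniformly Lipschitz from the closed unit disc to $\Sigma$. They also show that the values lie in a bounded subset of $\{h:xh,\,h'\in\Sigma\}$, which is relatively compact in $\Sigma$. The Arzel\`a--Ascoli theorem finishes the proof.
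\end{proof}

\section{Existence Theorem}\label{sec:existence}

We begin with two lemmas on the Gaussian. Let $\omega_*=\frac{11}2$ and, for $|s|\le1$, define the positive weights
\[
\psi_s(r)=\frac{2\sqrt2}{\pi}\,\frac{1+4sr+36r^2}{(1+4r^2)^{3/2}} .
\]
Define $Q_*,Q_\sharp\in\calT$ by
\[
\int_\R\psi_s(r)Q_r\,dr=Q_*+sQ_\sharp .
\]
Thus $Q_*$ comes from an even measure and $Q_\sharp$ from an odd one. If $2r=\tan(\theta/2)$, then
\[
d\theta=\frac{4\,dr}{1+4r^2},\qquad\cos\theta=\frac{1-4r^2}{1+4r^2},\qquad\sin\theta=\frac{4r}{1+4r^2}.
\]
Hence \eqref{eq:lens} gives
\begin{equation}\label{eq:circle}
(Q_*+sQ_\sharp)(f)=\frac{\sqrt2}{2\pi}\int_{-\pi}^\pi(5-4\cos\theta+s\sin\theta)\,R_\theta\bigl(|R_{-\theta}f|^2R_{-\theta}f\bigr)d\theta .
\end{equation}

\begin{lemma}\label{lem:gauss}
We have $Q_*(G)=5G-\ell_1=G''+\omega_*G$ and $Q_\sharp(G)=\frac i4\ell_1$.
\end{lemma}

\begin{proof}
Taking $\zeta=\frac12$ in \eqref{eq:gen} shows that $\sqrt2\,R_\theta(G^3)=\sum_n2^{-n}e^{in\theta}\ell_n$. Since $R_\theta G=G$, only the terms $n=0,1$ survive in \eqref{eq:circle}, and they give $5G+(-2+\frac{is}2)\frac12\ell_1$. Finally, $5G-\ell_1=(\frac92+x^2)G$ and $G''=(x^2-1)G$.
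\end{proof}

This proves \eqref{eq:identity}. To fix the phase, let $Y_0=\{f\in Y:\im\la f,G\ra=0\}$.

\begin{lemma}\label{lem:iso}
The real--linear operator $\Lambda:Y_0\times\C\times\R\to X$,
\[
\Lambda(\eta,\nu,\sigma)=Q_*'(G)\eta-\eta''-\omega_*\eta-\nu G+\sigma Q_\sharp(G),
\]
is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fredholm}, $Q_*'(G)-\partial_x^2-\omega_*:Y\to X$ is Fredholm of real index $-2$. Restricting to $Y_0$ lowers the index by one, and the variables $(\nu,\sigma)$ raise it by three. So $\Lambda$ has index zero, and we only need injectivity.

Suppose that $\Lambda(\eta,\nu,\sigma)=0$, and write $\eta=\sum\eta_ne_n$. By \eqref{eq:circle},
\[
\la Q_*'(G)\eta,e_m\ra=\sum_{n\ge0}v_{mn}\bigl(2w_{m-n}\eta_n+w_{m+n}\overline{\eta_n}\bigr),\qquad v_{mn}=\sqrt2\int_\R G^2e_me_n\,dx,
\]
where $w_0=5$, $w_{\pm1}=-2$, and all other $w_j$ vanish. From \eqref{eq:gen},
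\[
\sum_{m,n\ge0}\zeta_1^m\zeta_2^n\,\sqrt2\int_\R G^2\ell_m\ell_n\,dx=\sqrt\pi\Bigl(1-\frac{\zeta_1+\zeta_2}2\Bigr)^{-1/2}.
\]
Therefore $v_{mn}=2^{-m-n}\binom{m+n}{m}b_{m+n}(b_mb_n)^{-1/2}$, and in particular
\[
v_{nn}=b_{2n},\qquad v_{n,n+1}=\frac{a_nb_{2n+1}}{n+1}.
\]
The terms containing $\overline{\eta_n}$, $\nu$ or $\sigma$ have components only along $e_0$ and $e_1$. Using \eqref{eq:second}, we obtain
\begin{equation}\label{eq:recurrence}
J_n\eta_{n+1}+B_n\eta_n+J_{n-1}\eta_{n-1}=0\qquad\text{for }n\ge2,
\end{equation}
where
\[
J_n=a_n\Bigl(1-\frac{4b_{2n+1}}{n+1}\Bigr),\qquad B_n=2n-5+10b_{2n}.
\]
Since $b_{2n+1}\le b_3=\frac5{16}$ for $n\ge1$, we have $J_n>0$ for all $n\ge1$. Also $J_n=n+\frac34+o(1)$, so that $B_n-J_n-J_{n-1}=-\omega_*+\kappa_n$ with $\kappa_n\to0$.

We claim that $\eta_n=0$ for $n\ge1$. Let $y_n$ be the real or the imaginary part of $(-1)^n\eta_n$, and put $p_n=J_n(y_{n+1}-y_n)$. Then \eqref{eq:recurrence} becomes
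\[
p_n-p_{n-1}=(-\omega_*+\kappa_n)y_n .
\]
Consider the energy
\[
\mathcal E_n=\frac{p_n^2}{J_n}+\omega_*y_ny_{n+1}=\frac{p_n^2}{J_n}+\omega_*y_{n+1}^2-\frac{\omega_*y_{n+1}p_n}{J_n}.
\]
For large $n$, it is comparable to $p_n^2/n+y_{n+1}^2$. A direct computation gives
\[
\mathcal E_n-\mathcal E_{n-1}=\frac{\kappa_ny_n(p_n+p_{n-1})}{J_n}+\Bigl(\frac1{J_n}-\frac1{J_{n-1}}\Bigr)p_{n-1}(p_{n-1}-\omega_*y_n).
\]
Here $y_n^2\lesssim\mathcal E_{n-1}$, $p_{n-1}^2+p_n^2\lesssim n\mathcal E_{n-1}$, and $J_n^{-1}-J_{n-1}^{-1}=O(n^{-2})$. Hence
\[
|\mathcal E_n-\mathcal E_{n-1}|\lesssim\bigl(|\kappa_n|n^{-1/2}+n^{-1}\bigr)\mathcal E_{n-1}.
\]
If $\mathcal E_{n_0}>0$ for some sufficiently large $n_0$, it follows that $\mathcal E_n\ge e^{-o(\sqrt n)}$ as $n\to\infty$. This contradicts Lemma \ref{lem:hermite}. Thus $y_n=0$ for all large $n$. Since $J_{n-1}\ne0$ for $n\ge2$, solving \eqref{eq:recurrence} backwards proves the claim.

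Consequently $\eta=\tau G$, and $\tau$ is real because $\eta\in Y_0$. Since $Q_*'(G)G=3Q_*(G)$, Lemma \ref{lem:gauss} gives
\[
2\tau(5G-\ell_1)-\nu G+\frac{i\sigma}4\ell_1=0 .
\]
The coefficient of $\ell_1$ shows that $\tau=\sigma=0$, and then $\nu=0$.
\end{proof}

The next proposition reduces existence to one real condition, which holds automatically for symmetric maps.

\begin{proposition}\label{prop:persist}
There are an open neighborhood $\calU$ of $Q_*$ in $\calT$ and a continuous function $\sigma:\calU\to\R$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\sigma(Q_*+sQ_\sharp)=-s$ for small $|s|$.
\item $\sigma(Q_\mu)=0$ if $Q_\mu\in\calU$ and $\mu$ is even.
\item Let $d_0$ be a dispersion map. Suppose that, for some $\lambda,K>0$ and $c\in\R$, the operator $KQ[\lambda^2(D-c)]$ belongs to $\calU$ and is a zero of $\sigma$. Then for every $\dav<0$ there is a soliton with $\omega>5\lambda^2|\dav|$.
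\end{enumerate}
\end{proposition}

\begin{proof}
Consider the equation
\begin{equation}\label{eq:extended}
\calQ(g)+\sigma Q_\sharp(g)-g''-\Omega g=0
\end{equation}
for $(g,\Omega,\sigma)\in Y_0\times\C\times\R$, with parameter $\calQ\in\calT$. Its left side is a smooth map into $X$. By Lemmas \ref{lem:gauss} and \ref{lem:iso}, the implicit function theorem applies at $\calQ=Q_*$ and $(G,\omega_*,0)$. It provides $0<\gamma_0<\frac12$ and an open neighborhood $\calU$ of $Q_*$ such that, for $\calQ\in\calU$, equation \eqref{eq:extended} has exactly one solution with
\[
\|g-G\|_Y+|\Omega-\omega_*|+|\sigma|<\gamma_0 .
\]
This solution depends continuously on $\calQ$, and we take $\gamma_0$ so small that $g\ne0$. Its last component defines $\sigma(\calQ)$.

For $\calQ=Q_*+sQ_\sharp$, the triple $(G,\omega_*,-s)$ is a solution, which proves (a). Next, $\overline{Q_r(g)}=Q_{-r}(\bar g)$. So if $\calQ=Q_\mu$ with $\mu$ even, then $(\bar g,\overline\Omega,-\sigma)$ is also a solution, and uniqueness gives (b).

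In case (c), we have
\[
g''+\Omega g=KQ[\lambda^2(D-c)](g).
\]
Pairing with $g$ shows that $\Omega$ is real, so $\Omega>5$. Since
\[
Q_r\bigl(g(\lambda\,\cdot)\bigr)=\bigl(Q_{\lambda^2r}(g)\bigr)(\lambda\,\cdot),\qquad Q_r(T_{-c}h)=T_{-c}Q_{r-c}(h),
\]
the pair
\[
f=\lambda\sqrt{K|\dav|}\;T_{-c}\bigl(g(\lambda\,\cdot)\bigr),\qquad\omega=\lambda^2|\dav|\,\Omega
\]
solves \eqref{eq:stat}. The function $f$ is a multiple of $(T_{-c\lambda^2}g)(\lambda\,\cdot)$, so it has the required decay by \eqref{eq:expdecay}.
\end{proof}

It remains to produce nonlinearities close to $Q_*+sQ_\sharp$ by averaging along a fiber.

\begin{lemma}\label{lem:section}
For every $\gamma>0$, there are $\rho>0$ and piecewise linear functions $\beta_s:[0,1]\to\R$, $|s|\le1$, such that
\[
\Bigl\|\rho\int_0^1Q_{\beta_s(\tau)}d\tau-Q_*-sQ_\sharp\Bigr\|_\calT<\gamma,\qquad
\Bigl\|\rho\int_0^1Q_{-\beta_0(\tau)}d\tau-Q_*\Bigr\|_\calT<\gamma .
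\]
Moreover, $\beta_s(0)=\beta_s(1)=0$, the slopes are bounded uniformly in $s$, and $\beta_s(\tau)$ is continuous in $(s,\tau)$.
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, we can choose $L$ so that $\int_{|r|>L}\psi_s\|Q_r\|_\calT\,dr<\gamma/2$ for $|s|\le1$. The number $\rho=\int_{-L}^L\psi_s$ does not depend on $s$. Define $q_s:[0,1]\to[-L,L]$ by
\begin{equation}\label{eq:quantile}
\int_{-L}^{q_s(\tau)}\psi_s(r)\,dr=\rho\tau .
\end{equation}
Then $q_s(\tau)$ is smooth in $(s,\tau)$, and
\[
\rho\int_0^1Q_{q_s(\tau)}d\tau=\int_{-L}^L\psi_s(r)Q_r\,dr .
\]
For $s=0$, the same formula holds with $-q_0$ in place of $q_0$, since $\psi_0$ is even.

Let $\beta_s$ be the linear interpolant of the values $q_s(j/N)$ at $j/N$ for $0<j<N$, and of the value $0$ at both endpoints. Then $\beta_s\to q_s$ in $L^1(0,1)$ as $N\to\infty$, uniformly in $s$. By \eqref{eq:lip}, any large $N$ will do.
\end{proof}

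\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<s_0\le1$ such that the segment $\{Q_*+sQ_\sharp:|s|\le s_0\}$ lies in $\calU$ and Proposition \ref{prop:persist}(a) holds on it. Choose $\gamma>0$ so that $\calU$ contains the $2\gamma$-neighborhood of this segment, and so that $\sigma$ has a constant sign on the ball of radius $2\gamma$ about each endpoint. The two signs are opposite. Take $\rho$ and $\beta_s$ from Lemma \ref{lem:section}.

(i) It suffices to approximate a piecewise constant $d_0\in\calD^p$ whose values are nonzero. Its primitive $D$ has finitely many zeros in a period. For $0<\delta<1$ and $\lambda>0$, define a continuous $2$-periodic function by
\[
D_s(t)=\begin{cases}\lambda^{-2}\beta_s(t/\delta),&0\le t\le\delta,\\ D\bigl(2(t-\delta)/(2-\delta)\bigr),&\delta\le t\le2 .\end{cases}
\]
Its derivative is a piecewise constant dispersion map. If $\delta$ is small and then $\lambda$ is large, $D_s'$ is as close to $d_0$ in $L^p(0,2)$ as we wish, uniformly in $s$. Furthermore,
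\[
\frac{2\rho}\delta Q[\lambda^2D_s]=\rho\int_0^1Q_{\beta_s(\tau)}d\tau+\frac{\rho(2-\delta)}\delta Q[\lambda^2D].
\]
For fixed $\delta$, the last term tends to zero in $\calT$ as $\lambda\to\infty$, by \eqref{eq:decay} and dominated convergence. So for large $\lambda$ the left side is within $2\gamma$ of $Q_*+sQ_\sharp$ for all $|s|\le s_0$. It is continuous in $s$ by \eqref{eq:primitive}. Along this path $\sigma$ changes sign, and therefore vanishes at some $s$. For that $s$, Proposition \ref{prop:persist}(c) shows that $D_s'\in\calS$.

(ii) For $d_0\in\Dsym$, put $E=D-D(1)/2$, so that $E(t+1)=-E(t)$. For an integer $M\ge1$, let
\[
\calO_M=\bigl\{d_0\in\Dsym:\ KQ[\lambda^2E]\in\calU\text{ for some }K>0\text{ and }\lambda>M\bigr\}.
\]
This set is open by \eqref{eq:primitive}. By Proposition \ref{prop:persist}(b) and (c), each map in $\calO_M$ has, for every $\dav<0$, a soliton with $\omega>5M^2|\dav|$.

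To prove density, let $d_0\in\Dsym$ be piecewise constant with nonzero values. Since $E(1)=-E(0)$, there is $t_0\in[0,1]$ with $E(t_0)=0$. Set $t_1=(1-\delta)t_0$ and
\[
E_\lambda(t)=\begin{cases}E\bigl(t/(1-\delta)\bigr),&0\le t\le t_1,\\ \lambda^{-2}\beta_0\bigl((t-t_1)/\delta\bigr),&t_1\le t\le t_1+\delta,\\ E\bigl((t-\delta)/(1-\delta)\bigr),&t_1+\delta\le t\le1,\end{cases}
\]
and extend by $E_\lambda(t+1)=-E_\lambda(t)$. Then $E_\lambda$ is continuous, and it is the function $E$ associated with the map $E_\lambda'\in\Dsym$. This map is close to $d_0$ when $\delta$ is small and then $\lambda$ is large. As before,
\begin{equation}\label{eq:symmetric}
\frac\rho\delta Q[\lambda^2E_\lambda]\longrightarrow\frac\rho2\int_0^1\bigl(Q_{\beta_0(\tau)}+Q_{-\beta_0(\tau)}\bigr)d\tau\qquad\text{as }\lambda\to\infty,
\end{equation}
because outside the inserted intervals $E_\lambda$ is independent of $\lambda$ and is nonzero almost everywhere. The limit is within $\gamma$ of $Q_*$, so $E_\lambda'\in\calO_M$ for large $\lambda$. Thus $\calO_M$ is dense. We take $\calO=\calO_1$. By Baire's theorem, $\bigcap_M\calO_M$ is the required dense $G_\delta$ set.

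(iii) Put $t_1=(1-\delta)/2$ and $I=[t_1,t_1+\delta]$. Define $E_\lambda$ on $I$ as in (ii), but now let $E_\lambda(t)=t-t_1$ on $[0,t_1]$ and $E_\lambda(t)=t-t_1-\delta$ on $[t_1+\delta,1]$. Then $E_\lambda(1)=-E_\lambda(0)$, we extend as before, and \eqref{eq:symmetric} still holds. Fix $\lambda>1$ so large that $\frac\rho\delta Q[\lambda^2E_\lambda]\in\calU$ and $|E_\lambda'|\le1$.

Divide $I$ into $N$ equal parts. If $E_\lambda'$ has mean $m\in[-1,1]$ on one of them, replace it there by $1$ on the first fraction $(1+m)/2$ and by $-1$ on the rest. Make the corresponding change, with opposite sign, on $I+1$. The new map lies in $\Dsym$, takes only the values $\pm1$, and agrees with the two--step map on $[0,2)\setminus(I\cup(I+1))$. The change has mean zero on each part, so it leaves $D(1)$ unchanged and its primitive is bounded by $2\delta/N$. By \eqref{eq:primitive}, the new map belongs to $\calO$ for large $N$.

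Finally, we give the example in Remark \ref{rem:main}(ii). With $q_0$ as in \eqref{eq:quantile}, take $E=q_0/4$ on $[0,1]$ and $E(t+1)=-E(t)$. Then $d_0=E'$ is smooth and positive on $(0,1)$, and $\rho Q[4E]=\int_{-L}^L\psi_0Q_r\,dr$ belongs to $\calU$ for every large $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NLS}]
The function $v=T_{D(t/\veps)}^{-1}u_\veps$ satisfies
\begin{equation}\label{eq:v}
i\partial_tv+\dav\partial_x^2v+Q_{D(t/\veps)}(v)=0,\qquad v(0)=f .
\end{equation}
The maps $Q_r$ are Lipschitz on bounded subsets of $H^1(\R)$, uniformly in $r$. Hence \eqref{eq:v} has a unique solution, which continues as long as its $H^1$ norm stays bounded. Following \cite{CL}, introduce the primitive
\[
F(\tau)=\int_0^\tau\bigl(Q_{D(\tau')}(f)-\la Q\ra(f)\bigr)d\tau' .
\]
It is $2$-periodic, and it is bounded in $H^3(\R)$ because $f\in H^3(\R)$. By \eqref{eq:stat}, the function $\widetilde v(t)=e^{i\omega t}\bigl(f+i\veps F(t/\veps)\bigr)$ solves \eqref{eq:v} up to an error $O(\veps)$ in $H^1(\R)$, uniformly in $t$, and $\widetilde v(0)=f$. Duhamel's formula and Gronwall's inequality give
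\[
\|v(t)-\widetilde v(t)\|_{H^1}\le C\veps e^{C|t|}
\]
as long as the left side is at most $1$. The assertion follows with $c=1/(4C)$.
\end{proof}

\end{document}
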